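\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}

\begin{document}

\title[Green function in a cone: a short proof]
{A short proof of the asymptotics for the Green function of a random walk in a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Duraj and Wachtel on the Green function of
a random walk killed outside a cone. One elementary estimate, obtained by stopping
the path from both ends, serves for interior and for boundary directions, and it
requires fewer moments. We also show that each of the two original statements fails
in one special case, and we prove corrected versions there.
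\end{abstract}

\maketitle

\section{Introduction, main results and discussion}

Let $S(n)=X(1)+\cdots+X(n)$, $S(0)=0$, be a random walk in $\mathbb R^d$ whose
steps are distributed as $X$. Let $K$ be the open cone over a connected open subset
$\Sigma$ of the unit sphere. For $x,y\in K$ put
\[
\tau_x=\inf\{n\ge1:x+S(n)\notin K\},\qquad \tau'_y=\inf\{n\ge1:y-S(n)\notin K\},
\]
and
\[
g_n(x,y)=\pr(x+S(n)=y,\tau_x>n),\qquad G_K(x,y)=\sum_{n\ge0}g_n(x,y).
\]
Write $u$ for the positive harmonic function of the Laplacian in $K$ that vanishes
on $\partial K$, and $p>0$ for its degree of homogeneity. Write also
$\delta(y)=\operatorname{dist}(y,\partial K)$.

The standing hypotheses are those of Duraj and Wachtel \cite{DuW}.
\begin{itemize}
\item {\it Cone:} $K$ is convex, or it is $C^2$ and starlike in the sense of
\cite{DW19}.
\item {\it Normalisation:} $X$ has mean zero and identity covariance matrix.
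\item {\it Moments:} $\e|X|^\alpha<\infty$ for some $\alpha>2$ with $\alpha\ge p$.
\item {\it Lattice:} the support of $X$ generates a lattice $R$.
\end{itemize}
The point $x$ is fixed, and $y$ tends to infinity in $K\cap(x+R)$. Constants $C$
may depend on $x$, $K$ and the law of $X$. Periodic walks are allowed. The
differences of points in the support of $X$ generate a subgroup of $R$ of finite
index $h$, and $S(n)$ lies in a single coset $R_n$ of this subgroup. We call $n$
{\it admissible} if $y-x\in R_n$. The admissible $n$ form a residue class
modulo $h$.

We use two results on walks in cones, both due to Denisov and Wachtel; see
Theorems 1 and 5 in \cite{DW15} and, for the present generality, the two
corollaries of the main theorem in \cite{DW19}. Let
$V(x)=\lim_n\e[u(x+S(n));\tau_x>n]$ be their harmonic function, and let
$\Phi(z)=u(z)e^{-|z|^2/2}$. Then
\begin{equation}\label{tail}
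\pr(\tau_x>n)\le C(1+n)^{-p/2}
\end{equation}
and, for some constant $C_0>0$,
\begin{equation}\label{llt}
\sup_{z\in K\cap(x+R_n)}
\left|n^{(p+d)/2}g_n(x,z)-C_0V(x)\Phi(z/\sqrt n)\right|\to0.
\end{equation}
(In \cite{DW19} the points with $\pr(x+S(n)=z)=0$ are left out. By the classical
local limit theorem, $|z|/\sqrt n\to\infty$ uniformly over such points of $x+R_n$,
so they may be included.) These results are also the starting point of \cite{DuW}.
They give no control of the sum of $g_n(x,y)$ over $n\ll|y|^2$ on the required
scale, and that sum is the difficulty of the problem. Set
\[
\varphi(s)=s^{-p-d/2}e^{-1/(2s)},\qquad c=\frac{C_0}{h}\int_0^\infty\varphi(s)\,ds.
\]
If $V(x)=0$, a relation $A\sim V(x)B$ is to be read as $A=o(B)$.

We begin with interior directions.

\begin{theorem}\label{thm:inside}
Suppose that, as $r\to\infty$,
\begin{equation}\label{ass:tail}
\pr(|X|>r)=
\begin{cases}
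o(r^{-(p+d-2)}),&d\ne2,\\
o(r^{-p}/\log r),&d=2,
\end{cases}
\end{equation}
or that, as $|z|\to\infty$,
\begin{equation}\label{ass:local}
\pr(X=z)=o\left(|z|^{-d-(p\vee2)}\right).
\end{equation}
If $|y|\to\infty$ with $\delta(y)\ge\gamma|y|$ for a fixed $\gamma>0$, then
\begin{equation}\label{inside}
G_K(x,y)\sim cV(x)\frac{u(y)}{|y|^{2p+d-2}}.
\end{equation}
\end{theorem}

Theorem 1 of \cite{DuW} asserts \eqref{inside} under \eqref{ass:local}, or under
$\e|X|^{r_1(p)}<\infty$ with $r_1(p)=p+d-2+(2-p)^+$. Given the standing hypotheses,
this moment condition implies \eqref{ass:tail} unless $d=2$ and $p>2$. In that one
case the assertion is false.

\begin{example}
We modify the Williamson-type example in \cite{DuW}. Let $p>2$ and let $K$ be the
planar wedge of opening $\pi/p$ with axis $e_1$. Put $n_k=2^{k^3}$, $k\ge1$. Give
mass $k^{-2}n_k^{-p}/8$ to each of $\pm n_ke_1,\pm n_ke_2$, and divide the rest
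equally among $0,\pm e_1,\pm e_2$. Then $\e|X|^p<\infty$, and $X$ is normalised up
to a scalar factor. Take $x=e_1$, $y=x+n_ke_1$ and $N=\lfloor\delta(y)\rfloor$.
Kolmogorov's inequality gives $\pr(\tau_y\le N)\le C/N$. Hence, for large $k$, by
the classical local limit theorem,
\[
G_K(y,y)\ge\sum_{n=1}^N\big(\pr(S(n)=0)-C/N\big)\ge k^3/C.
\]
Therefore $|y|^pG_K(x,y)\ge|y|^p\pr(X=n_ke_1)G_K(y,y)\to\infty$, whereas
\eqref{inside} predicts a finite limit.\hfill$\diamond$
\end{example}

For boundary directions let $d\ge2$, and let $K$ be convex and $C^2$. Choose a point
$\bar y\in\partial K$ nearest to $y$, and put
\[
\nu_y=\frac{y-\bar y}{\delta(y)},\qquad \ell_y(z)=\langle z-\bar y,\nu_y\rangle,
\qquad w(y)=\delta(y)+\e\big[\ell_y(y-S(\tau'_y))^-\big],
\]
where $a^-=\max(-a,0)$. Thus $w(y)$ is the distance to the boundary plus the mean
overshoot of the reversed walk over the tangent hyperplane when it leaves $K$. For
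$\sigma\in\partial\Sigma$ let $\nu_\sigma$ be the inner unit normal to $\partial K$
at $\sigma$. The corresponding quantity for the tangent half-space at $\sigma$ is
the usual one-dimensional harmonic function
\[
v_\sigma(t)=t+\e\big(t-\langle S(T),\nu_\sigma\rangle\big)^-,\qquad
T=\inf\{n\ge1:\langle S(n),\nu_\sigma\rangle\ge t\},\quad t>0.
\]

\begin{theorem}\label{thm:boundary}
Let $K$ be convex and $C^2$. Suppose that $\pr(|X|>r)=o(r^{-(p+d-1)})$ or that
\eqref{ass:local} holds. If $|y|\to\infty$ and $y/|y|\to\sigma\in\partial\Sigma$,
then
\begin{equation}\label{boundary}
G_K(x,y)\sim c\,|\nabla u(\sigma)|\,\frac{V(x)w(y)}{|y|^{p+d-1}}.
\end{equation}
Here $|\nabla u(\sigma)|>0$. The function $v_\sigma$ is positive, $v_\sigma(t)\sim t$
as $t\to\infty$, and $w(y)$ may be replaced by $v_\sigma(\delta(y))$ in each of the
following cases:
\begin{itemize}
\item[(a)] $\delta(y)\to\infty$ or, more generally, $\delta(y)$ has no limit point
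in the countable set $\{\langle z,\nu_\sigma\rangle:z\in R\}$;
\item[(b)] $\partial K$ is flat near $\sigma$, as it always is when $d=2$.
\end{itemize}
\end{theorem}

Theorem 3 of \cite{DuW} has stronger hypotheses: $\e|X|^{r_1(p)+1}<\infty$, or
\eqref{ass:local} with an additional logarithm. It states \eqref{boundary} with a
function of $\sigma$ and $\delta(y)$ in place of $w(y)$, with no restriction such
as (a) or (b). In general no such function exists.

\begin{example}
Take the simple random walk on $\mathbb Z^3$ (again normalised up to a scalar), the
cone $K=\{z:z_3>(z_1^2+z_2^2)^{1/2}\}$ and $x=e_3$. The walk can climb along the
axis, so $V(x)>0$ by Theorem 1 in \cite{DW15}. The points
\[
y_k=(k^2+1,0,k^2+2),\qquad y_k^*=(k^2-1,2k,k^2+2)
\]
have the same norm, the same limiting direction, and the same distance $1/\sqrt2$
to $\partial K$. We have $\ell_{y_k}(z)=(z_3-z_1)/\sqrt2$, and the walk cannot jump
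over the plane $z_3=z_1$. Thus $w(y_k)=1/\sqrt2$. From $y_k^*$, the steps
$-e_2,-e_3,-e_3$ lead out of $K$ exactly at the third step, to a point where
$\ell_{y_k^*}=-1/\sqrt2+o(1)$. Thus $\liminf w(y_k^*)\ge(1+6^{-3})/\sqrt2$, and
\eqref{boundary} gives $\liminf G_K(x,y_k^*)/G_K(x,y_k)>1$.\hfill$\diamond$
\end{example}

Since $w(y)$ does not depend on $x$, this correction does not affect the convergence
of the Martin kernel, from which \cite{DuW} deduces the uniqueness of $V$. Indeed,
passing to subsequences along which $y/|y|$ converges, we get the following.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:boundary}, if $x'\in K\cap(x+R)$ and
$V(x')>0$, then $G_K(x,y)/G_K(x',y)\to V(x)/V(x')$ as $|y|\to\infty$.
\end{corollary}

The proof for interior directions in \cite{DuW} rests on Uchiyama's theorem
\cite{U98} on the Green function of the free walk, with a separate argument for
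$d=2$, and on the invariance principle \cite{DuW20} for the Doob transform by $V$.
The proof for boundary directions needs in addition the asymptotics of the Green
function of a half-space, derived by exponential tilting, convergence to meanders
started on $\partial K$, and a lower bound for $V$ near $\partial K$.

Duraj, Raschel, Tarrago and Wachtel \cite{DRTW} keep this scheme for the two
theorems above. By coupling and heat kernel estimates they also treat non-smooth
boundary points, which we do not consider. Denisov and Wachtel \cite{DW22} apply
the same scheme to truncated cones.

None of these tools is used below. From \cite{DuW} we take the splitting of the
sum at $n=\varepsilon|y|^2$ and the use of \eqref{llt} for $n$ of order $|y|^2$. For
smaller $n$ we separate the paths with a big step from the others. This is customary
for local large deviations; see \cite{CD,Berger,Chi} and Section 3 of \cite{DuW}. The
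main simplification is to cut a path without big steps where it first moves a
distance of order $|y|$ from $x$ and, backwards in time, from $y$. The three pieces
cost $|y|^{-p}$, $|y|^{-d}$ and, near the boundary, $(1+\delta(y))/|y|$. All three
bounds come from one application of Kolmogorov's inequality, of the kind introduced
by Burkholder \cite{B73} and Hoffmann-J{\o}rgensen \cite{HJ}. (Moments of order less
than $p$ of the maximum before $\tau_x$ were bounded by McConnell \cite{MC}.) The
second simplification is to carry \eqref{llt} up to the boundary by optional
stopping of a linear and a quadratic martingale.

\section{Asymptotics in the interior of the cone}

For $b>0$ and a random time $\theta\ge1$ put
\[
\overline F(b)=\pr(|X|>b),\qquad\beta_b=\inf\{k\ge1:|X(k)|>b\},\qquad
M(\theta)=\sup_{0\le k<\theta}|S(k)|.
\]
We shall often use $\overline F(b)\le Cb^{-\alpha}$ and the classical bound
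\begin{equation}\label{conc}
\sup_z\pr(S(n)=z)\le C(1+n)^{-d/2}.
\end{equation}

\begin{lemma}\label{lem:max}
The following bounds hold for all $b>0$.
\begin{itemize}
\item[(a)] If $|z|\ge4db$, then $\pr(S(n)=z,\beta_b>n)\le Cb^{-d}$ for all $n\ge1$.
\item[(b)] Let $q\in\{0,1,p\}$, and let $\tau\ge1$ be a stopping time with
$\pr(\tau>n)\le A(1+n)^{-q/2}$ for all $n\ge0$. Then $\pr(M(\tau)\ge b)\le CAb^{-q}$,
where $C$ depends neither on $\tau$ nor on $A$.
\end{itemize}
\end{lemma}

\begin{proof}
If $N,s\ge0$ and $\theta$ is a stopping time with
$1\le\theta\le\beta_b\wedge(N+1)$, then
\begin{equation}\label{step}
\pr(M(\theta)\ge s+2b)\le\frac{dN}{b^2}\,\pr(M(\theta)\ge s).
\end{equation}
To see this, let $\rho$ be the first time at which $|S|\ge s$. The event on the
right is $\{\rho<\theta\}$, and on it $|S(\rho)|\le s+b$. The event on the left
requires in addition that the walk move a distance at least $b$ within $N$ steps
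after $\rho$. The strong Markov property and Kolmogorov's inequality give
\eqref{step}.

(a) Apply \eqref{step} $d$ times with $\theta=\beta_b\wedge(n+1)$. For $k\le n$ we get
\[
\pr(|S(k)|\ge2db,\beta_b>k)\le\min\{1,(dn/b^2)^d\}\le(dn/b^2)^{d/2}.
\]
Split the $n$ steps into two halves. If $S(n)=z$, the sum over one half has norm at
least $2db$. Given that half, the sum over the other takes the required value with
probability at most $Cn^{-d/2}$, by \eqref{conc}. Multiplying the two bounds
proves (a).

(b) Let $b\ge1$, $N=b^2/(2d\,3^q)$ and $\theta=\tau\wedge\beta_b\wedge\lceil N\rceil$.
Then
\[
\pr(\theta<\tau)\le\pr(\tau>\lceil N\rceil)
+\overline F(b)\sum_{k=1}^{\lceil N\rceil}\pr(\tau>k-1)\le CAb^{-q}.
\]
Indeed, the sum is at most $CA$ if $q>2$ and at most $CAb^{2-q}\log(2b)$ if $q\le2$,
while $\alpha\ge q$ and $\alpha>2$. By \eqref{step} with $s=b$, the function
$U(b)=b^q\pr(M(\tau)\ge b)$ therefore satisfies $U(3b)\le U(b)/2+CA$ for $b\ge1$.
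Since $U\le3^q$ on $(0,3]$ and $A\ge1$, induction gives $U\le CA$.
\end{proof}

The next lemma shows that only times of order $|y|^2$ matter. It applies whenever
\begin{equation}\label{back}
\pr(\tau'_y>n)\le CH(y)(1+n)^{-q/2},\qquad n\ge0.
\end{equation}
For interior directions the trivial choice $q=0$, $H=1$ will do. Near the boundary
we shall take $q=1$ and $H=1+\delta(y)$.

\begin{lemma}\label{lem:main}
Let \eqref{back} hold with $q\in\{0,1\}$ and $q+d\ge2$. Put $\kappa=p+q+d-2$. Let
$\Lambda(r)=\log r$ if $q+d=2$, and $\Lambda(r)=1$ otherwise. Suppose that
$\overline F(r)=o(r^{-\kappa}/\Lambda(r))$ or that \eqref{ass:local} holds. Then
\[
\lim_{\varepsilon\to0}\limsup_{|y|\to\infty}\frac{|y|^\kappa}{H(y)}
\sum_{n\notin[\varepsilon|y|^2,\,|y|^2/\varepsilon]}g_n(x,y)=0.
\]
\end{lemma}

\begin{proof}
Write $r=|y|$, $H=H(y)$ and $b=|y-x|/(4d+4)$. Call a step big if its norm
exceeds $b$.

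{\it Long paths.} Condition on the first and the last $\lfloor n/3\rfloor$ steps,
read the latter in reverse order, and apply \eqref{conc} to the remaining ones.
This gives
\begin{equation}\label{thirds}
g_n(z,z')\le C(1+n)^{-d/2}\,\pr(\tau_z>n/3)\,\pr(\tau'_{z'}>n/3),\qquad z,z'\in K.
\end{equation}
Hence $g_n(x,y)\le CHn^{-1-\kappa/2}$, and the times $n>r^2/\varepsilon$ contribute
at most $CH\varepsilon^{\kappa/2}r^{-\kappa}$.

{\it Short paths without a big step.} Let $\rho=\inf\{k:|S(k)|\ge b\}$. For a path
of length $n$ from $x$ to $y$ with no big step, let $i=\rho$, and let $j$ be the
least index with $|S(n)-S(n-j)|\ge b$. Up to time $i$ the path is within $2b$ of
$x$, and from time $n-j$ on it is within $2b$ of $y$. So $i<n-j$ and
$|S(n-j)-S(i)|\ge4db$. Condition on the first $i$ and the last $j$ steps, and apply
Lemma~\ref{lem:max}(a) to those in between:
\begin{align*}
\pr(x+S(n)=y,\tau_x>n,\beta_b>n)
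&\le Cb^{-d}\sum_{i,j}\pr(\rho=i<\tau_x)\,\pr(\rho=j<\tau'_y)\\
&=Cb^{-d}\,\pr(M(\tau_x)\ge b)\,\pr(M(\tau'_y)\ge b).
\end{align*}
By \eqref{tail}, \eqref{back} and Lemma~\ref{lem:max}(b), this is at most
$CHr^{-\kappa-2}$. The sum over $n<\varepsilon r^2$ is thus at most
$CH\varepsilon r^{-\kappa}$.

{\it Short paths with a big step.} The paths of length $i+j-1$ whose $i$th step is
big have total probability
\[
\sum_{|z'-z|>b}g_{i-1}(x,z)\,\pr(X=z'-z)\,g_{j-1}(z',y).
\]
This is a convolution of three functions, with total masses at most $Ci^{-p/2}$,
$\overline F(b)$ and $CHj^{-q/2}$. In view of \eqref{thirds}, their suprema are at
most $Ci^{-(p+d)/2}$, $f(b):=\sup_{|z|>b}\pr(X=z)$ and $CHj^{-(q+d)/2}$. We may take
the supremum of any one factor and the masses of the other two. So it remains to
show that
\[
\Delta:=\sum_{1\le i,j\le r^2}i^{-p/2}j^{-q/2}
\min\left\{f(b),\ \overline F(b)(i\vee j)^{-d/2}\right\}=o(r^{-\kappa}).
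\]

Under the assumption on $\overline F$, use the second entry of the minimum and sum
over $j$:
\[
\Delta\le C\,\overline F(b)\Lambda(r)\sum_{i\le r^2}i^{-\kappa/2}.
\]
If $\kappa>2$, the last sum is bounded and the assumption applies. If $\kappa\le2$,
then $\Delta\le Cr^{2-\kappa-\alpha}\log^2r=o(r^{-\kappa})$, because $\alpha>2$.

Under \eqref{ass:local} with $p\ne2$, the first entry gives
$\Delta\le Cf(b)r^{(2-p)^++2-q}=o(r^{-\kappa})$. If $p=2$, use
$\min\{A,B\}\le A^{1-\vartheta}B^\vartheta$ with $\vartheta=1/(2d)$:
\[
\Delta\le Cr^{-(d+2)(1-\vartheta)-\alpha\vartheta}
\sum_{i,j\le r^2}i^{-1}j^{-q/2-1/4}
\le Cr^{-\kappa-(\alpha-2)\vartheta}\log r=o(r^{-\kappa}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inside}]
Let $r=|y|$. By \eqref{llt} and the homogeneity of $u$,
\[
r^{p+d}g_n(x,y)=C_0V(x)u(y/r)\varphi(n/r^2)+o(1)
\]
uniformly over admissible $n\in[\varepsilon r^2,r^2/\varepsilon]$, and $g_n(x,y)=0$
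if $n$ is not admissible. Summation over $n$ produces a Riemann sum of mesh $h/r^2$:
\[
r^{p+d-2}\sum_{n\in[\varepsilon r^2,\,r^2/\varepsilon]}g_n(x,y)
=\frac{C_0}{h}V(x)u(y/r)\int_\varepsilon^{1/\varepsilon}\varphi(s)\,ds+o(1).
\]
Now let $\varepsilon\to0$. For $d\ge2$ the other times are negligible by
Lemma~\ref{lem:main} with $q=0$ and $H=1$. For $d=1$ we have $p=1$, and we use that
lemma with $q=\kappa=1$ and $H=1+r$; its tail assumption is then automatic, and
\eqref{back} is the classical bound \eqref{half} below. Since $u(y/r)$ is bounded
away from zero when $\delta(y)\ge\gamma r$, we obtain \eqref{inside}.
\end{proof}

\section{Exit from a half-space}

We need only two one-dimensional estimates. They are classical for a fixed
half-space. We include a proof because they must be uniform in its direction. Put
$\mu=\min_{|\nu|=1}\e|\langle X,\nu\rangle|$, which is positive by compactness.

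\begin{lemma}\label{lem:half}
For $|\nu|=1$ and $t>0$ let $Y_k=t-\langle S(k),\nu\rangle$ and
$T=\inf\{k:Y_k\le0\}$. There are a constant $C$ and a bounded function $\psi$ with
$\psi(L)\to0$ as $L\to\infty$, both independent of $\nu$ and $t$, such that
\begin{align}
\e(Y_T^--L)^+&\le(1+t)\psi(L),\qquad L\ge0,\label{over}\\
\pr(T>n)&\le C(1+t)(1+n)^{-1/2},\qquad n\ge0.\label{half}
\end{align}
\end{lemma}

\begin{proof}
Fix $n\ge1$ and put $A=\e Y_{T\wedge n}^-<\infty$. By optional stopping,
$\e[Y_n;T>n]=t+A$ and $\e|Y_{T\wedge n}|=t+2A$. We count visits as in Tanaka's
formula. For any level $a$, the conditional mean increments of $|Y_k-a|$ are
nonnegative, and they are at least $\mu-2|Y_k-a|$. Hence
\[
\frac\mu2\,\e\,\#\{k<T\wedge n:|Y_k-a|\le\mu/4\}
\le\e|Y_{T\wedge n}-a|-|t-a|\le2(t+A).
\]
So each interval $(j,j+1]$ is visited on average at most $C(t+A)$ times before
$T\wedge n$. Decomposing according to the position before the last step, we get
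\[
\e[(Y_T^--L)^+;T\le n]\le(t+A)\psi_0(L),\qquad
\psi_0(L):=C\sum_{j\ge0}\e(|X|-j-L)^+.
\]
Since $\e|X|^2<\infty$, the function $\psi_0$ is finite and decreases to zero. If
$\psi_0(L_0)\le1/2$, then $A\le L_0+(t+A)/2$, that is, $A\le2L_0+t$. Letting
$n\to\infty$ gives \eqref{over}.

For \eqref{half} we use a correlation inequality, as in \cite{DSW}. Both $Y_n^+$ and
the indicator of $\{T>n\}$ are nondecreasing functions of the independent steps of
$Y$. By the Harris inequality, $\pr(T>n)\,\e Y_n^+\le t+A\le C(1+t)$. Finally,
$\e Y_n^+\ge\frac12\e|\langle S(n),\nu\rangle|\ge\mu\sqrt n/C$ by the
Marcinkiewicz--Zygmund inequality.
\end{proof}

\section{Asymptotics near the boundary}

\subsection{A local limit theorem for endpoints near the boundary}

In this section $K$ is convex and $C^2$, $r=|y|\to\infty$ and
$y/r\to\sigma\in\partial\Sigma$. We abbreviate $\delta=\delta(y)$, $H=1+\delta$,
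$\ell=\ell_y$ and $\tau=\tau'_y$. Note that $\delta=o(r)$, and that $\nu_y$, the
inner normal at $\bar y$, converges to $\nu_\sigma$. By boundary regularity and
Hopf's lemma \cite[Section 8.11 and Lemma 3.4]{GT}, $\nabla u$ is continuous on
$\overline K\setminus\{0\}$, and $\nabla u(\sigma)$ is a positive multiple of
$\nu_\sigma$.

The cone lies on one side of its tangent hyperplane at $\bar y$, and it contains an
open ball of radius $r/C$ that touches this hyperplane at $\bar y$. In other words,
\begin{equation}\label{geom}
\ell(z)>0\quad\text{for }z\in K,\qquad
\ell(z)\le C|z-\bar y|^2/r\quad\text{for }z\notin K.
\end{equation}
Let $Y_k=\ell(y-S(k))$ and $T$ be as in Lemma~\ref{lem:half}, with $t=\delta$ and
$\nu=\nu_y$. Then $\tau\le T$, so \eqref{back} holds with $q=1$. Moreover
$Y_1^-\le Y_\tau^-\le Y_T^-$. As $w(y)=\delta+\e Y_\tau^-$, it follows that
\begin{equation}\label{w}
\max\{\delta,\mu/2\}\le\e Y_1^+\le w(y)\le\delta+L+H\psi(L),\qquad L\ge0.
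\end{equation}
In particular, $H/C\le w(y)\le CH$.

\begin{lemma}\label{lem:llt}
Uniformly over admissible $n$ with $n/r^2$ in a compact subset of $(0,\infty)$,
\[
\frac{r^{p+d+1}}{w(y)}\,g_n(x,y)=C_0V(x)|\nabla u(\sigma)|\,\varphi(n/r^2)+o(1).
\]
\end{lemma}

\begin{proof}
We may assume that $n/r^2\to s\in(0,\infty)$. Let $\omega_n\to0$ be the supremum of
the left-hand side of \eqref{llt} over all times not less than $n/2$. Put
\[
m=\lceil\delta^2+\sqrt n+n\omega_n\rceil,\qquad Z=y-S(\tau\wedge m),\qquad
D=|Z-\bar y|.
\]
Then $m\to\infty$ and $m=o(r^2)$.

Optional stopping of $|y-S(j)-\bar y|^2-dj$, the bound \eqref{back} and the
Cauchy--Schwarz inequality give
\begin{equation}\label{quad}
\e D^2=\delta^2+d\,\e(\tau\wedge m)\le CH\sqrt m,\qquad\e[D;\tau>m]\le CH.
\end{equation}
Optional stopping of $Y_j$ gives
\[
w(y)-\e[\ell(Z);\tau>m]=\e[Y_\tau^+;\tau\le m]+\e[Y_\tau^-;\tau>m].
\]
By \eqref{geom}, the first term on the right is at most $C\e D^2/r=o(H)$. By
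\eqref{over} and \eqref{back}, the second is at most $H\psi(L)+CLH/\sqrt m$ for
every $L$. Thus
\begin{equation}\label{lin}
\e[\ell(Z);\tau>m]=w(y)+o(H).
\end{equation}

Let $k=n-m\sim sr^2$. Reversing the last $m$ steps, we have
$g_n(x,y)=\e[g_k(x,Z);\tau>m]$, and $Z\in K\cap(x+R_k)$ on $\{\tau>m\}$. So
\eqref{llt} yields
\begin{equation}\label{rev}
k^{(p+d+1)/2}g_n(x,y)=C_0V(x)\,\e\big[\sqrt k\,\Phi(Z/\sqrt k);\tau>m\big]+o(H),
\end{equation}
the error being at most $\omega_n\sqrt k\,\pr(\tau>m)\le CH\sqrt{\omega_n}$.

It remains to linearise $\Phi$. We have $\bar y/\sqrt k\to\sigma/\sqrt s$ and
\[
\nabla\Phi(\sigma/\sqrt s)=\lambda\nu_\sigma,\qquad
\lambda:=|\nabla u(\sigma)|\,s^{(1-p)/2}e^{-1/(2s)}.
\]
For every $\eta>0$ and all large $r$,
\[
\big|\sqrt k\,\Phi(z/\sqrt k)-\lambda\ell(z)\big|
\le\eta|z-\bar y|+C_\eta|z-\bar y|^2/r,\qquad z\in K.
\]
Indeed, if $|z-\bar y|\le c_\eta r$ with $c_\eta$ small enough, integrate the
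gradient along the segment from $\bar y$, where both functions vanish, to $z$.
Otherwise use the boundedness of $\Phi$. By \eqref{quad} and \eqref{lin}, and since
$\eta$ is arbitrary, the expectation in \eqref{rev} equals $\lambda w(y)+o(H)$. The
lemma follows, because $w(y)\ge H/C$ and
$\lambda s^{-(p+d+1)/2}=|\nabla u(\sigma)|\varphi(s)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:boundary}}

Summing the relation in Lemma~\ref{lem:llt} over admissible $n$, we find that
\[
\frac{r^{p+d-1}}{w(y)}\sum_{n\in[\varepsilon r^2,\,r^2/\varepsilon]}g_n(x,y)
\to\frac{C_0}{h}V(x)|\nabla u(\sigma)|\int_\varepsilon^{1/\varepsilon}\varphi(s)\,ds.
\]
As $\varepsilon\to0$, the other times are negligible by Lemma~\ref{lem:main} with
$q=1$ and $H=1+\delta\le Cw(y)$. This proves \eqref{boundary}.

We now compare $w(y)$ with $v_\sigma(\delta)$. The outer bounds in \eqref{w} hold
for $v_\sigma(\delta)$ too, for the same reasons. They show that $v_\sigma\ge\mu/2$,
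and that $w(y)\sim\delta\sim v_\sigma(\delta)$ when $\delta\to\infty$. Passing to a
subsequence, we may therefore assume that $\delta\to t<\infty$. Let
$\widetilde Y_k=\delta-\langle S(k),\nu_\sigma\rangle$ and
$\widetilde T=\inf\{k:\widetilde Y_k\le0\}$. We have to show that
\[
w(y)-v_\sigma(\delta)=\e\big[Y_\tau^--\widetilde Y_{\widetilde T}^-\big]\to0.
\]
By \eqref{over} both overshoots are uniformly integrable, so almost sure convergence
suffices.

Fix a path of $S$ on which $\langle S(k),\nu_\sigma\rangle$ is unbounded above;
almost every path is such. Then $\widetilde T$ stays bounded, and
$Y_k-\widetilde Y_k\to0$ for each $k$. Also, for each $k$ and all large $r$,
\[
y-S(k)\in K\quad\text{if and only if}\quad\widetilde Y_k>0.
\]
In case (a) this follows from \eqref{geom}, since the common limit
$t-\langle S(k),\nu_\sigma\rangle$ of $Y_k$ and $\widetilde Y_k$ is not zero. In
case (b) it holds because $K$ coincides with its tangent half-space at $\sigma$
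within distance $r/C$ of $y$. Hence $\tau=\widetilde T$ for large $r$, and
$Y_\tau^--\widetilde Y_{\widetilde T}^-\to0$.\qed

\begin{thebibliography}{99}

\bibitem{Berger} Q. Berger, Strong renewal theorems and local large deviations for
multivariate random walks and renewals, arXiv:1807.03575.

\bibitem{B73} D. L. Burkholder, Distribution function inequalities for martingales,
{\it Ann. Probab.} {\bf 1} (1973), 19--42.

\bibitem{CD} F. Caravenna and R. Doney, Local large deviations and the strong
renewal theorem, arXiv:1612.07635.

\bibitem{Chi} Z. Chi, On multivariate strong renewal theorem, arXiv:1412.2026.

\bibitem{DSW} D. Denisov, A. Sakhanenko and V. Wachtel, First-passage times for
random walks with nonidentically distributed increments, {\it Ann. Probab.}
{\bf 46} (2018), 3313--3350.

\bibitem{DW15} D. Denisov and V. Wachtel, Random walks in cones, {\it Ann. Probab.}
{\bf 43} (2015), 992--1044.

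\bibitem{DW19} D. Denisov and V. Wachtel, Alternative constructions of a harmonic
function for a random walk in a cone, {\it Electron. J. Probab.} {\bf 24} (2019),
no. 92.

\bibitem{DW22} D. Denisov and V. Wachtel, Harmonic measure in a multidimensional
gambler's problem, arXiv:2212.11526.

\bibitem{DRTW} J. Duraj, K. Raschel, P. Tarrago and V. Wachtel, Martin boundary of
random walks in convex cones, {\it Ann. H. Lebesgue} {\bf 5} (2022), 559--609;
arXiv:2003.03647.

\bibitem{DuW} J. Duraj and V. Wachtel, Green function of a random walk in a cone,
arXiv:1807.07360.

\bibitem{DuW20} J. Duraj and V. Wachtel, Invariance principles for random walks in
cones, arXiv:1508.07966.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic partial differential
equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HJ} J. Hoffmann-J{\o}rgensen, Sums of independent Banach space valued
random variables, {\it Studia Math.} {\bf 52} (1974), 159--186.

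\bibitem{MC} T. R. McConnell, Exit times of $N$-dimensional random walks,
{\it Z. Wahrsch. Verw. Gebiete} {\bf 67} (1984), 213--233.

\bibitem{U98} K. Uchiyama, Green's functions for random walks on $\mathbb Z^N$,
{\it Proc. London Math. Soc.} {\bf 77} (1998), 215--240.

\end{thebibliography}

\end{document}
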